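\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Bend-Minimum Orthogonal Drawings of Plane Series-Parallel Graphs in Linear Time: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In a \emph{planar orthogonal drawing}, the edges of a graph are non-crossing chains of horizontal and vertical segments. Didimo, Kaufmann, Liotta, and Ortali proved that, for a plane series-parallel graph of maximum degree four, an embedding-preserving drawing with the fewest bends can be found in linear time. Their proof is a long case analysis of the shapes that the components of the graph can take. We give a short proof that uses neither these shapes nor a classification of the components. The dual of bend minimization is a circulation problem that has an optimal solution with values in $\{0,1,2,3\}$. Hence it can be solved with tables of constant size along the decomposition tree, and an optimal drawing is then read off a system of difference constraints. The same proof gives linear time for all connected plane 4-graphs of bounded treewidth. This includes the partial 2-trees, for which Didimo et al.\ left the question open.
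\end{abstract}

\section{Introduction}

A \emph{4-graph} is a graph whose vertices have degree at most four, and a \emph{plane} graph is a graph given with a planar embedding and an external face. A \emph{planar orthogonal drawing} of a plane 4-graph realizes this embedding with edges made of horizontal and vertical segments. A point where an edge changes direction is a \emph{bend}.

Tamassia~\cite{Tam87} reduced the minimization of bends for an $n$-vertex plane 4-graph to a min-cost flow problem, which he solved in $O(n^2\log n)$ time. Cornelsen and Karrenbauer~\cite{CK12} achieved $O(n^{1.5})$ time, and the randomized planar flow algorithm of Dong et al.~\cite{Dong22} gives $n\log^{O(1)}n$ time. Linear time is known for maximum degree three~\cite{RNN99,RN02}. Didimo, Kaufmann, Liotta, and Ortali~\cite{DKLO} obtained linear time for plane series-parallel 4-graphs. If the embedding may be chosen, the problem is NP-hard~\cite{GT01}; see~\cite{DKLO2,Ort26} for recent work on series-parallel graphs in that setting.

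The proof in~\cite{DKLO}, which is the only earlier proof of that result known to us, is based on \emph{spirality}~\cite{DLV98}, a measure of how much a component turns between its poles. It determines the interval of feasible spiralities for each type of component, with ten types for the parallel composition of two components alone. It then determines how many bends each component needs, on which edges they may be placed, and how they change the intervals. This takes more than twenty lemmas.

\smallskip\noindent{\bf Contribution.} We prove the theorem of~\cite{DKLO} (Theorem~\ref{th:main}) by an elementary argument that treats all components alike. It does not even distinguish series from parallel compositions. The obstacle to a direct dynamic program is that a component can have $\Theta(n)$ spiralities. We avoid it by solving the dual problem, whose variables take at most four values. There are three ingredients.

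First, an orthogonal representation of $G$ is an assignment of weights to the arcs of a digraph $D$, obtained by thickening the vertices and edges of $G$. Its number of bends is the total amount of negative weight. Second, the minimum number of bends is the opposite of the minimum weight of a circulation in $D$, and this circulation never needs more than three units on an arc. Third, once the circulation is known, an optimal representation is described by difference constraints along the arcs of $D$, which we solve by eliminating one variable at a time.

All we use about series-parallel graphs is that each component shares $O(1)$ vertices with the rest of the graph. The result therefore extends to bounded treewidth (Corollary~\ref{co:tw}), which answers Problem~1 of~\cite{DKLO}.

The tools are not new. Our weightings are Tamassia's flows~\cite{Tam87} written on the dual side. Describing planar flows by potentials, after meeting the demands along a spanning tree, follows Miller and Naor~\cite{MN95} and Khuller, Naor, and Klein~\cite{KNK93}. The closest precedent for our method is the work of Kaplan and Nussbaum~\cite{KN13}. They combine planar duality with linear programming duality to exchange costs and capacities, and obtain an $O(n\log^2 n)$-time min-cost flow algorithm for outerplanar networks. Theorem~\ref{th:minmax} is an exchange of this kind, proved by the classical negative-cycle argument~\cite[Chapter~9]{AMO93}. Families of cycles also serve as lower bounds on the number of bends in~\cite{RNN99}. The elimination procedure is known as directional path consistency~\cite{DMP91}; see also~\cite{CZ00} for shortest paths in digraphs of small treewidth. What we add is the observation that the dual of bend minimization has only constantly many states at each vertex of $G$, so that these tools suffice. We include their proofs.

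\smallskip
Section~\ref{se:preli} fixes the terminology. Section~\ref{se:weightings} translates orthogonal representations into weightings, and Section~\ref{se:circ} characterizes the optimal ones. Section~\ref{se:algo} describes the algorithm, and Section~\ref{se:main} derives the main result. Section~\ref{se:open} lists open problems.

\section{Preliminaries}\label{se:preli}

Throughout, $G$ is a connected plane 4-graph with $n\ge 2$ vertices and $m\le 2n$ edges. Parallel edges are allowed. The \emph{degree} $\deg(f)$ of a face $f$ is the length of its boundary walk, in which a bridge counts twice.

\smallskip\noindent{\bf Orthogonal Representations.} An \emph{angle labeling} of $G$ assigns an angle in $\{90^\circ,180^\circ,270^\circ,360^\circ\}$ to each corner between consecutive edges around a vertex, and a sequence of left and right turns (the bends) to each edge. A bend forms an angle of $90^\circ$ on one side of its edge and of $270^\circ$ on the other. Let $N_a(f)$ count the angles of $a$ degrees in the face $f$, both at vertices and at bends. The labeling is an \emph{orthogonal representation} if:
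\begin{itemize}
\item[\textsf{(H1)}] the angles around each vertex add up to $360^\circ$;
\item[\textsf{(H2)}] $N_{90}(f)-N_{270}(f)-2N_{360}(f)$ is $4$ for each internal face $f$ and $-4$ for the external face.
\end{itemize}
These are exactly the labelings that arise from planar orthogonal drawings, and a drawing can be computed from a representation in linear time~\cite{Tam87,DETT99}. A representation is \emph{bend-minimum} if no representation of $G$ has fewer bends. Such a representation has $O(n)$ bends~\cite{Tam87,TT89}; we need this fact only to bound the size of the output.

\smallskip\noindent{\bf Series-Parallel Graphs and Decomposition Trees.} A \emph{series-parallel graph} has two terminals, a source and a sink. It is either a single edge between them, or it is composed of two series-parallel graphs. A \emph{series composition} identifies the sink of the first graph with the source of the second, and keeps the other two terminals. A \emph{parallel composition} identifies the two sources and the two sinks.

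A \emph{decomposition tree} of $G$ is a rooted binary tree $T$ whose leaves are the edges of $G$. It has $2m-1$ nodes. The \emph{component} $G_\nu$ of a node $\nu$ consists of the edges in the subtree rooted at $\nu$. A \emph{pole} of $\nu$ is a vertex incident both to an edge in $G_\nu$ and to an edge not in $G_\nu$. In particular, the root has no pole. The \emph{width} of $T$ is the largest number of poles of a node. The compositions that build a series-parallel graph form a decomposition tree, which can be computed in $O(n)$ time~\cite{VTL82,DETT99}. Its width is at most two, because only the terminals of a component can be poles.

\section{Orthogonal Representations as Weightings}\label{se:weightings}

A \emph{port} is a pair $(v,e)$, where $e$ is an edge incident to the vertex $v$. Let $D$ be the digraph whose vertices are the ports and whose arcs are the following (see Figure~\ref{fi:D}).
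\begin{itemize}
\item For each port $(v,e)$, a \emph{corner arc} goes from $(v,e)$ to $(v,e')$, where $e'$ follows $e$ clockwise around $v$. It is a loop if $\deg(v)=1$.
\item For each edge $e=(u,v)$, one \emph{side arc} goes from $(u,e)$ to $(v,e)$, and another one goes back.
\end{itemize}
Draw the corner arcs at $v$ as a small clockwise circle around $v$, and the side arcs of $e$ as a thin clockwise cycle along $e$. Then $D$ is a connected plane digraph with one face for each vertex, each edge, and each face of $G$. Every arc has a face of $G$ on its left, and the face of a vertex or of an edge on its right. For a face $z$ of $D$, let $A_z$ be the set of arcs on its boundary; they form a directed closed walk. For a face $f$ of $G$, the set $A_f$ consists of $\deg(f)$ corner arcs and $\deg(f)$ side arcs.

\begin{figure}[tb]
\centering
\begin{tikzpicture}[>=stealth,port/.style={circle,fill,inner sep=1.5pt}]
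\foreach \a in {0,120,240}{
  \node[port] (u\a) at (\a:0.8) {};
  \draw[->,shorten >=2pt] (\a:0.8) arc (\a:\a-120:0.8);}
\foreach \a in {120,240}{
  \draw[->,dashed] (u\a)--(\a+9:1.5);
  \draw[<-,dashed] (u\a)--(\a-9:1.5);}
\node at (0,0) {$u$};
\begin{scope}[xshift=4.8cm]
\foreach \a in {0,90,180,270}{
  \node[port] (v\a) at (\a:0.8) {};
  \draw[->,shorten >=2pt] (\a:0.8) arc (\a:\a-90:0.8);}
\foreach \a in {0,90,270}{
  \draw[->,dashed] (v\a)--(\a+9:1.5);
  \draw[<-,dashed] (v\a)--(\a-9:1.5);}
\node at (0,0) {$v$};
\end{scope}
\draw[->,dashed] (u0) to[bend left=20] (v180);
\draw[->,dashed] (v180) to[bend left=20] (u0);
\node at (2.4,0) {$e$};
\node at (2.4,1) {$f$};
\node at (2.4,-1) {$f'$};
\end{tikzpicture}
\caption{The digraph $D$ near an edge $e=(u,v)$ with incident faces $f$ and $f'$. Ports are dots, corner arcs are solid, and side arcs are dashed.}\label{fi:D}
\end{figure}

Define the \emph{demand} of a vertex $v$, of an edge $e$, and of a face $f$ of $G$ by
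\[
d(v)=4-\deg(v),\qquad d(e)=0,\qquad
d(f)=\begin{cases}\deg(f)-4&\text{if $f$ is internal,}\\ \deg(f)+4&\text{if $f$ is external.}\end{cases}
\]
A \emph{weighting} assigns an integer $w(a)$ to each arc $a$ so that
\begin{equation}\label{eq:faces}
w(A_z)=d(z)\qquad\text{for every face $z$ of $D$,}
\end{equation}
where $w(A)$ is the total weight of a set $A$ of arcs. A weighting is \emph{feasible} if it is non-negative on all corner arcs. Its \emph{cost} is
\[
b(w)=\sum_{\text{side arcs }a}\max\{0,-w(a)\}.
\]

\begin{lemma}\label{le:translation}
An orthogonal representation of $G$ with $\beta$ bends yields a feasible weighting of cost at most $\beta$. Conversely, a feasible weighting $w$ yields, in $O(n+b(w))$ time, an orthogonal representation of $G$ with $b(w)$ bends.
\end{lemma}
\begin{proof}
Consider any angle labeling. For a corner arc $a$ whose corner has angle $\alpha\cdot90^\circ$, let $w(a)=\alpha-1\ge0$. For a side arc $a$, let $w(a)$ be the number of right turns minus the number of left turns of its edge, traversed in the direction of $a$. Then $w(A_e)=0$ for every edge $e$, and \textsf{(H1)} says that $w(A_v)=d(v)$ for every vertex $v$.

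A right turn forms an angle of $270^\circ$ in the face on its left, and a left turn forms an angle of $90^\circ$. Hence a side arc $a\in A_f$ contributes $-w(a)$ to the expression in \textsf{(H2)}, while a corner arc $a\in A_f$ contributes $2-\alpha=1-w(a)$. The expression equals $\deg(f)-w(A_f)$, so \textsf{(H2)} says that $w(A_f)=d(f)$. Thus the labeling is an orthogonal representation if and only if $w$ satisfies~\eqref{eq:faces}.

The two side arcs of an edge have opposite weights, so together they contribute $|w(a)|$ to $b(w)$, where $a$ is either of them. This is at most the number of bends of the edge, with equality if all these bends turn the same way. The first statement follows.

For the converse, a feasible weighting has values in $\{0,1,2,3\}$ on the corner arcs, since $d(v)\le3$. It therefore arises as above from the labeling with angle $(w(a)+1)\cdot 90^\circ$ at each corner arc $a$, and with $|w(a)|$ turns, all in the direction given by the sign of $w(a)$, along each side arc $a$.
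\end{proof}

If we do not ask for feasibility, a weighting is easy to find.

\begin{lemma}\label{le:initial}
A weighting $w_0$, all of whose values are $O(n)$ in absolute value, can be computed in $O(n)$ time.
\end{lemma}
\begin{proof}
Take a spanning tree of the dual of $D$, rooted at the external face, and give weight zero to the arcs that it does not cross. Visit the non-root faces in post-order. When a face $z$ is visited, the only arc of $A_z$ without a weight is the one crossed by the tree edge from $z$ to its parent. Choose its weight so that $w_0(A_z)=d(z)$. This weight is a signed sum of the demands in the subtree of $z$, so its absolute value is $O(n)$.

It remains to check~\eqref{eq:faces} for the external face. Every arc lies in exactly one set $A_f$, and in exactly one set $A_v$ or $A_e$. Hence $\sum_f w_0(A_f)=\sum_v d(v)=4n-2m$. Since $G$ has $m-n+2$ faces, also $\sum_f d(f)=2m-4(m-n+2)+8=4n-2m$. So the equation of the external face follows from those of the internal faces.
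\end{proof}

\section{Circulations and Optimality}\label{se:circ}

A \emph{circulation} assigns a non-negative integer $\varphi(a)$ to each arc $a$ of $D$, so that inflow equals outflow at every port and \emph{every side arc carries at most one unit}. Its \emph{weight} is $W(\varphi)=\sum_a w(a)\varphi(a)$, where $w$ is a weighting.

\begin{lemma}\label{le:invariance}
The weight $W(\varphi)$ does not depend on the choice of the weighting $w$.
\end{lemma}
\begin{proof}
A circulation is a sum of simple directed cycles, so it suffices to consider one such cycle $C$. Add up the equations~\eqref{eq:faces} of the faces of $D$ inside $C$, with a minus sign for the faces of $G$ and a plus sign for the others. An arc strictly inside $C$ appears once with each sign. The arcs of $C$ appear once, all with the same sign, because the interior of $C$ is on the same side of all of them. Hence the demands determine $w(C)$.
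\end{proof}

The next lemma is the reason why constant-size tables will suffice.

\begin{lemma}\label{le:small}
There is a minimum-weight circulation whose values are all at most three.
\end{lemma}
\begin{proof}
Let $\varphi$ be any circulation. For each vertex $v$, subtract $\min_{a\in A_v}\varphi(a)$ from all arcs of the cycle $A_v$. The result is a circulation, and its weight is not larger, because $d(v)\ge0$. Now some arc of $A_v$ carries no flow. Only one side arc enters each port, so each arc of $A_v$ carries at most one unit more than the preceding one. Since $|A_v|\le4$, all values are at most three. There are finitely many such circulations, and the lightest of them is a lightest circulation overall.
\end{proof}

Fix a weighting $w_0$. A \emph{rotation} assigns an integer $x(p)$ to each port $p$. For each arc $a=(p,q)$, let
\[
w_x(a)=w_0(a)+x(p)-x(q).
\]
Each $A_z$ is a directed closed walk, so $w_x$ is again a weighting. Intuitively, the end of an edge at port $p$ is turned counterclockwise by $x(p)$ right angles. Given a circulation $\varphi$, we call $x$ \emph{compatible} with $\varphi$ if:
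\begin{itemize}
\item[\textsf{(C1)}] $w_x(a)\ge0$ for every corner arc $a$, and for every side arc $a$ with $\varphi(a)=0$;
\item[\textsf{(C2)}] $w_x(a)\le0$ for every arc $a$ with $\varphi(a)>0$.
\end{itemize}
The \emph{residual digraph} $R$ records these conditions. Its vertices are the ports. For each arc $a=(p,q)$ in \textsf{(C1)} it has a \emph{forward} arc $(p,q)$ of length $w_0(a)$. For each arc $a=(p,q)$ in \textsf{(C2)} it has a \emph{backward} arc $(q,p)$ of length $-w_0(a)$. Thus $x$ is compatible with $\varphi$ if and only if
\begin{equation}\label{eq:diff}
x(q)\le x(p)+\ell\qquad\text{for every arc $(p,q)$ of $R$, where $\ell$ is its length.}
\end{equation}

\begin{theorem}\label{th:minmax}
Let $\varphi$ be a minimum-weight circulation. There is a rotation compatible with $\varphi$. For every such rotation $x$, the weighting $w_x$ is feasible and has minimum cost among the feasible weightings. This cost is $-W(\varphi)$.
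\end{theorem}
\begin{proof}
Suppose that $R$ has a simple directed cycle of negative length. Increase $\varphi$ by one on the arcs of $D$ that the cycle uses forward, and decrease it by one on those that it uses backward. Inflow still equals outflow at every port. Only positive values decrease, and a side arc increases only if it was empty. We get a lighter circulation, a contradiction. Hence $R$ has no negative cycle, and we can define $x(q)$ as the minimum length of a (possibly empty) walk of $R$ that ends at $q$. This rotation satisfies~\eqref{eq:diff}.

For every feasible weighting $w$ we have
\[
-w(a)\varphi(a)\le 0\ \text{ on corner arcs},\qquad
-w(a)\varphi(a)\le\max\{0,-w(a)\}\ \text{ on side arcs}.
\]
Summing over all arcs and using Lemma~\ref{le:invariance}, we get $-W(\varphi)\le b(w)$. Now let $x$ be compatible with $\varphi$. By \textsf{(C1)}, $w_x$ is feasible. By \textsf{(C1)} and \textsf{(C2)}, $w_x$ is zero on the corner arcs that carry flow, non-negative on the empty side arcs, and non-positive on the side arcs that carry one unit. So for $w=w_x$ all the inequalities above are equalities, and $b(w_x)=-W(\varphi)$.
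\end{proof}

For example, if $f$ is an internal triangular face, one unit of flow along $A_f$ has weight $d(f)=-1$. It certifies that a bend is needed. By Lemma~\ref{le:translation} and Theorem~\ref{th:minmax}, the best certificate of this kind always gives the exact number of bends.

\section{Bend-Minimization Algorithm}\label{se:algo}

The algorithm receives $G$ and a decomposition tree $T$ of width at most $k$, where $k\ge2$. For series-parallel graphs, $k=2$. It computes a weighting $w_0$, then a minimum-weight circulation $\varphi$ (Section~\ref{sse:circ}), and then a rotation $x$ compatible with $\varphi$ (Section~\ref{sse:rot}). It returns the orthogonal representation given by $w_x$.

For a node $\nu$ of $T$, let $P_\nu$ be the set of ports $(v,e)$ with $e$ in $G_\nu$, and let $\partial_\nu$ be the set of arcs of $D$ with exactly one end in $P_\nu$. Every arc of $\partial_\nu$ is a corner arc at a pole of $\nu$. Hence $|\partial_\nu|\le4k$.

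\subsection{Computing the circulation}\label{sse:circ}

\begin{lemma}\label{le:dp}
A minimum-weight circulation can be computed in $2^{O(k)}n$ time.
\end{lemma}
\begin{proof}
A \emph{partial circulation} of $\nu$ assigns values to the arcs with at least one end in $P_\nu$, from $\{0,1\}$ for side arcs and from $\{0,1,2,3\}$ for corner arcs, so that inflow equals outflow at every port of $P_\nu$. Its weight is the sum of $w_0(a)\varphi(a)$ over the arcs $a$ that start in $P_\nu$. For each $s\colon\partial_\nu\to\{0,1,2,3\}$, let $t_\nu(s)$ be the minimum weight of a partial circulation of $\nu$ that extends $s$, or $\infty$ if there is none. We compute these tables bottom-up.

A leaf involves two ports and at most six arcs, so we try all assignments. Let $\nu$ have children $\mu$ and $\mu'$. Then $P_\nu$ is the disjoint union of $P_\mu$ and $P_{\mu'}$, the arcs that touch both sets are those of $\partial_\mu\cap\partial_{\mu'}$, and $\partial_\nu\subseteq\partial_\mu\cup\partial_{\mu'}$. A partial circulation of $\nu$ is therefore the same as a pair of partial circulations of $\mu$ and $\mu'$ that agree on $\partial_\mu\cap\partial_{\mu'}$, and its weight is the sum of their weights. Hence
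\[
t_\nu(s)=\min_{s'}\ \bigl(t_\mu(s'|_{\partial_\mu})+t_{\mu'}(s'|_{\partial_{\mu'}})\bigr),
\]
where $s'\colon\partial_\mu\cup\partial_{\mu'}\to\{0,1,2,3\}$ ranges over the extensions of $s$. One scan of the at most $4^{8k}$ assignments $s'$ fills the table.

At the root, $\partial_\nu$ is empty, and by Lemma~\ref{le:small} the only entry is the minimum weight of a circulation. A top-down visit that follows the minimizing choices recovers the circulation.
\end{proof}

\subsection{Computing the rotation}\label{sse:rot}

\begin{lemma}\label{le:elimination}
Given a minimum-weight circulation $\varphi$, a rotation compatible with $\varphi$ can be computed in $k^{O(1)}n$ time.
\end{lemma}
\begin{proof}
We solve the system~\eqref{eq:diff}, which has a solution by Theorem~\ref{th:minmax}. In a solvable system of this form, loops and all but the shortest of parallel arcs are redundant, and we always discard them. Write $\ell(p,q)$ for the length of the arc $(p,q)$.

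To \emph{eliminate} a port $p$, add an arc $(q,r)$ of length $\ell(q,p)+\ell(p,r)$ for each pair of arcs $(q,p)$ and $(p,r)$, and then delete $p$. The new inequalities are sums of old ones, so the system remains solvable. Conversely, every integer solution of the new system extends to $p$. Indeed, the conditions on $x(p)$ are
\[
x(p)\ge x(r)-\ell(p,r)\ \text{ for each arc }(p,r),\qquad
x(p)\le x(q)+\ell(q,p)\ \text{ for each arc }(q,p),
\]
and the new inequalities say that no lower bound exceeds an upper bound. We take the largest lower bound, or the smallest upper bound if there is no lower bound, or zero if there is no bound at all. So we can eliminate all ports and then assign their values in reverse order.

It remains to choose an order that keeps the degrees small. Visit $T$ in post-order. At a node $\nu$, eliminate all remaining ports $(v,e)\in P_\nu$ such that $v$ is not a pole of $\nu$. No port remains after the root.

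We claim that a port $p$ eliminated at $\nu$ has all its neighbors in $P_\nu$, and hence that every arc created at $\nu$ has both ends in $P_\nu$. The original neighbors of $p$ are in $P_\nu$, because $p$ is not an end of an arc of $\partial_\nu$. By induction, an arc created earlier, at a node $\mu$, has both ends in $P_\mu$. Since $\mu$ is not a proper ancestor of $\nu$, the set $P_\mu$ is contained in $P_\nu$ or disjoint from it. This proves the claim.

When the visit reaches $\nu$, at most $8k$ ports of $P_\nu$ remain: two if $\nu$ is a leaf, and otherwise at most four for each pole of each child. The only arcs between them and the other ports are original arcs of $R$. Thus each of the $2m$ eliminations involves $O(k)$ ports of degree $O(k)$ and takes $k^{O(1)}$ time, as does the later choice of $x(p)$.
\end{proof}

\section{Linear-Time Bend-Minimization}\label{se:main}

We can now derive the main theorem of~\cite{DKLO}.

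\begin{theorem}\label{th:main}
A bend-minimum orthogonal representation of a plane series-parallel 4-graph $G$ with $n$ vertices can be computed in $O(n)$ time.
\end{theorem}
\begin{proof}
Construct $D$ and a decomposition tree of width at most two. Compute a weighting $w_0$ by Lemma~\ref{le:initial}, a minimum-weight circulation $\varphi$ by Lemma~\ref{le:dp}, and a compatible rotation $x$ by Lemma~\ref{le:elimination}. Each step takes $O(n)$ time. By Theorem~\ref{th:minmax}, $w_x$ is a feasible weighting of minimum cost. By Lemma~\ref{le:translation}, it yields a bend-minimum orthogonal representation. This has $O(n)$ bends and is written down in $O(n)$ time.

All numbers involved have $O(\log n)$ bits. In absolute value, the weights $w_0(a)$ are $O(n)$, and so the finite table entries are $O(n^2)$. An arc kept in Lemma~\ref{le:elimination} has the length of a shortest path of $R$ between its ends whose inner ports have been eliminated, which is $O(n^2)$. Finally, each $x(p)$ is zero or differs from a previously assigned value by one such length, so it is $O(n^3)$.
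\end{proof}

The proof does not need $G$ to be biconnected, nor its terminals to lie on the external face. It uses the series-parallel structure only to obtain $T$.

\begin{corollary}\label{co:tw}
For every fixed $t\ge1$, a bend-minimum orthogonal representation of a connected plane 4-graph with $n$ vertices and treewidth at most $t$ can be computed in $O(n)$ time. In particular, this holds for connected plane partial 2-trees of maximum degree four.
\end{corollary}
\begin{proof}
A graph of treewidth at most $t$ has a branch decomposition of width at most $t+1$~\cite{RS91}, and for fixed $t$ one can be found in linear time~\cite{BT97}. Subdividing one of its tree edges with a root gives a decomposition tree of the same width. Apply the proof of Theorem~\ref{th:main} with $k=t+1$.
\end{proof}

\section{Conclusions and Open Problems}\label{se:open}

Passing to the dual reduces bend minimization for plane series-parallel 4-graphs to one table recurrence and one elimination rule, and the same two steps handle every class of bounded treewidth. We have not optimized the constants: the closed formulas of~\cite{DKLO} are cheaper to evaluate than our tables, and they also describe the feasible spiralities of each component, which we never compute. Two questions remain.
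\begin{itemize}
\item[--] \textbf{Problem 1.} Given a decomposition tree of width $k$, our algorithm takes $2^{O(k)}n$ time. Is $k^{O(1)}n$ time possible? Only Lemma~\ref{le:dp} would have to be improved.
\item[--] \textbf{Problem 2.} Can bends be minimized in linear time for all plane 4-graphs, or at least for the triconnected ones, as asked in~\cite{DKLO}? Sections~\ref{se:weightings} and~\ref{se:circ} hold for every connected plane 4-graph. It would suffice to find a minimum-weight circulation in the planar digraph $D$, and to solve~\eqref{eq:diff}, in linear time.
\end{itemize}

\begin{thebibliography}{99}\small

\bibitem{AMO93} R.~K. Ahuja, T.~L. Magnanti, and J.~B. Orlin. \emph{Network Flows: Theory, Algorithms, and Applications}. Prentice-Hall, 1993.

\bibitem{BT97} H.~L. Bodlaender and D.~M. Thilikos. Constructive linear time algorithms for branchwidth. In \emph{Proc.\ ICALP 1997}, LNCS 1256, pages 627--637.

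\bibitem{CZ00} S.~Chaudhuri and C.~D. Zaroliagis. Shortest paths in digraphs of small treewidth. Part I: Sequential algorithms. \emph{Algorithmica}, 27:212--226, 2000.

\bibitem{CK12} S.~Cornelsen and A.~Karrenbauer. Accelerated bend minimization. \emph{J. Graph Algorithms Appl.}, 16(3):635--650, 2012.

\bibitem{DMP91} R.~Dechter, I.~Meiri, and J.~Pearl. Temporal constraint networks. \emph{Artificial Intelligence}, 49:61--95, 1991.

\bibitem{DETT99} G.~Di~Battista, P.~Eades, R.~Tamassia, and I.~G. Tollis. \emph{Graph Drawing: Algorithms for the Visualization of Graphs}. Prentice-Hall, 1999.

\bibitem{DLV98} G.~Di~Battista, G.~Liotta, and F.~Vargiu. Spirality and optimal orthogonal drawings. \emph{SIAM J. Comput.}, 27(6):1764--1811, 1998.

\bibitem{DKLO} W.~Didimo, M.~Kaufmann, G.~Liotta, and G.~Ortali. Computing bend-minimum orthogonal drawings of plane series-parallel graphs in linear time. arXiv:2205.07500, 2022. Also in \emph{Algorithmica}, 85, 2023.

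\bibitem{DKLO2} W.~Didimo, M.~Kaufmann, G.~Liotta, and G.~Ortali. Rectilinear planarity of partial 2-trees. \emph{J. Graph Algorithms Appl.}, 27(8):679--719, 2023.

\bibitem{Dong22} S.~Dong, Y.~Gao, G.~Goranci, Y.~T. Lee, R.~Peng, S.~Sachdeva, and G.~Ye. Nested dissection meets IPMs: Planar min-cost flow in nearly-linear time. In \emph{Proc.\ SODA 2022}.

\bibitem{GT01} A.~Garg and R.~Tamassia. On the computational complexity of upward and rectilinear planarity testing. \emph{SIAM J. Comput.}, 31(2):601--625, 2001.

\bibitem{KN13} H.~Kaplan and Y.~Nussbaum. Min-cost flow duality in planar networks. arXiv:1306.6728, 2013.

\bibitem{KNK93} S.~Khuller, J.~Naor, and P.~Klein. The lattice structure of flow in planar graphs. \emph{SIAM J. Discrete Math.}, 6(3):477--490, 1993.

\bibitem{MN95} G.~L. Miller and J.~Naor. Flow in planar graphs with multiple sources and sinks. \emph{SIAM J. Comput.}, 24(5):1002--1017, 1995.

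\bibitem{Ort26} G.~Ortali. Linear-time FPT rectilinear planarity testing of series-parallel graphs. arXiv:2610.37018, 2026.

\bibitem{RNN99} M.~S. Rahman, S.~Nakano, and T.~Nishizeki. A linear algorithm for bend-optimal orthogonal drawings of triconnected cubic plane graphs. \emph{J. Graph Algorithms Appl.}, 3(4):31--62, 1999.

\bibitem{RN02} M.~S. Rahman and T.~Nishizeki. Bend-minimum orthogonal drawings of plane 3-graphs. In \emph{Proc.\ WG 2002}, LNCS 2573, pages 367--378.

\bibitem{RS91} N.~Robertson and P.~D. Seymour. Graph minors. X. Obstructions to tree-decomposition. \emph{J. Combin. Theory Ser. B}, 52(2):153--190, 1991.

\bibitem{Tam87} R.~Tamassia. On embedding a graph in the grid with the minimum number of bends. \emph{SIAM J. Comput.}, 16(3):421--444, 1987.

\bibitem{TT89} R.~Tamassia and I.~G. Tollis. Planar grid embedding in linear time. \emph{IEEE Trans. Circuits Syst.}, 36(9):1230--1234, 1989.

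\bibitem{VTL82} J.~Valdes, R.~E. Tarjan, and E.~L. Lawler. The recognition of series parallel digraphs. \emph{SIAM J. Comput.}, 11(2):298--313, 1982.

\end{thebibliography}

\end{document}
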